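\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{NN}[thm]{}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\Z}{\mathcal Z}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\Oi}{\mathcal O_\infty}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Aff}{\mathrm{Aff}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tK}{\underline K}
\newcommand{\KT}{\underline KT_u}
\newcommand{\Ka}{\overline K_1^{\,\mathrm{alg}}}
\newcommand{\tT}{\widetilde T}

\title{Non-simple Inductive Limits of $C^*$-algebras with Hausdorff Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
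We classify the unital $\Z$-stable inductive limits of subhomogeneous \CA s with Hausdorff spectrum whose ideals are generated by projections. Simplicity is not assumed. The invariant identifies these algebras among all unital separable nuclear $\Z$-stable \CA s with the ideal property whose ideals satisfy the UCT. We also show that, for arbitrary ideal structure, a unital homomorphism of separable nuclear $\Z$-stable \CA s which is invertible on traces and on the $KK$-theory of every ideal is approximately unitarily equivalent to an isomorphism. This gives an isomorphism criterion for all unital separable nuclear $\Z$-stable \CA s, and an abstract characterization of the unital $\Z$-stable AF algebras.
\end{abstract}

\section{Introduction}

A generalized dimension drop algebra is a finite direct sum of unital corners of algebras
$$
\{f\in C(X,M_k): f(X_j)\subset M_{m_j}\ot 1_{k/m_j},\ 1\le j\le n\},
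$$
where the $X_j$ are disjoint closed subsets of a finite dimensional compact metric space $X$. Under a local condition on the spaces $X$, Lin \cite{L} proved that unital \emph{simple} inductive limits of these algebras are classified by the Elliott invariant, after tensoring with the Jiang--Su algebra $\Z$. The tensor factor is unnecessary when there is no dimension growth.

That theorem is now part of the classification of unital simple separable nuclear $\Z$-stable \CA s satisfying the UCT (\cite{GLN}, \cite{EGLN}, \cite{TWW}, \cite{CGSTW}). Less is known without simplicity. A \CA\ has the \emph{ideal property} if each of its ideals is generated by projections. Extending the real rank zero theorem of Dadarlat and Gong \cite{DG}, Gong, Jiang and Li \cite{GJL} classified the algebras with the ideal property that are limits, with no dimension growth, of homogeneous algebras and Elliott's dimension drop intervals. Their class contains neither $\Z$ nor the general limits of Lin's building blocks. For arbitrary ideal structure there are two results at opposite extremes. One is Kirchberg's classification of $\Oi$-stable algebras by ideal-related $KK$-theory (\cite{Ki}, \cite{G4}). The other is the recent classification by traces of stable algebras absorbing the Razak--Jacelon algebra $\W$, due to OpenAI \cite{OA}. In this paper we join these two results and use them to remove simplicity from Lin's theorem.

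\begin{df}
Denote by $\mathcal H$ the class of inductive limits, with unital connecting maps, of unital separable nuclear \CA s $A_n$ such that $\mathrm{Prim}(A_n)$ is Hausdorff and every simple quotient of $A_n$ has a tracial state.
\end{df}

This class contains every unital limit of separable subhomogeneous algebras with Hausdorff spectrum, and all ideals of such a limit satisfy the UCT. It also contains every unital simple separable nuclear \CA\ with a tracial state. It is closed under tensoring with $\Z$.

The invariant $\Inv(A)$ consists of the Murray--von Neumann semigroup together with the total invariants of \cite{CGSTW} of all the corners of $A\ot\K$ (see \ref{DInv}).

\begin{thm}\label{MT1}
Let $A$ and $B$ be unital separable nuclear $\Z$-stable \CA s with the ideal property, all of whose ideals satisfy the UCT. Suppose that $A\in\mathcal H$. Then $A\cong B$ if and only if $\Inv(A)\cong\Inv(B)$, and every isomorphism of the invariants is induced by an isomorphism of the algebras. Moreover, $A$ is an inductive limit of finite direct sums of simple \CA s.
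\end{thm}

No inductive limit structure is assumed for $B$. For simple algebras, an isomorphism of Elliott invariants extends to $\Inv$, so Lin's theorem is a special case (see \ref{Rem}).

\begin{thm}\label{MT2}
Let $A$ and $B$ be unital inductive limits of separable subhomogeneous \CA s whose spectra are Hausdorff and of bounded dimension. Suppose that they have the ideal property and no elementary subquotients. Then $A\cong B$ if and only if $\Inv(A)\cong\Inv(B)$.
\end{thm}

The idea of recording all corners comes from \cite{GJL}, and \cite{GJL2} shows that algebraic $K_1$ must be included. We note that \cite{GJL} allows elementary subquotients and uses a quotient of our algebraic $K_1$-group, so it is not formally contained in these theorems.

The ideal property cannot be dropped from Theorem \ref{MT1}, since $\Inv$ does not detect it (see \ref{Rem}). With a finer invariant, however, we need neither the ideal property, nor the UCT, nor building blocks. Let $\tT(A)$ be the cone of all lower semicontinuous traces $A_+\to[0,\infty]$. Call a unital homomorphism $\phi:A\to B$ an \emph{equivalence} if $\tau\mapsto\tau\circ\phi$ is a bijection $\tT(B)\to\tT(A)$, and $\phi:I\to\overline{B\phi(I)B}$ is a $KK$-equivalence for every ideal $I$ of $A$.

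\begin{thm}\label{MT3}
Every equivalence between unital separable nuclear $\Z$-stable \CA s is approximately unitarily equivalent to an isomorphism.
\end{thm}

The simple case is due to Schafhauser \cite{S2}. The homomorphism can also be replaced by $KK$-theoretic data. Put $\mathcal C(A)=M(A\ot\W)/(A\ot\W)$, and let $\pi_A:A\to\mathcal C(A)$ be the map induced by $a\mapsto a\ot1$.

\begin{thm}\label{MT4}
Let $A$ and $B$ be unital separable nuclear $\Z$-stable \CA s. Then $A\cong B$ if and only if there are an isomorphism $\alpha:A\ot\W\to B\ot\W$ and an invertible element $\kappa\in KK(X;A,B)$ such that
$$
\kappa_*[1_A]=[1_B]\quad\text{and}\quad(\pi_B)_*\kappa=[\bar\alpha\circ\pi_A]\ \text{ in }KK(X;A,\mathcal C(B)).
$$
Here $X=\mathrm{Prim}(A)$ is identified with $\mathrm{Prim}(B)$ by $\alpha$, and $\bar\alpha:\mathcal C(A)\to\mathcal C(B)$ is induced by $\alpha$.
\end{thm}

By \cite{OA}, the algebra $A\ot\W$ carries, up to stable isomorphism, the same information as $\tT(A)$. The last equation takes the place of the compatibility of $K_0$ with traces. We do not prove that it depends only on the action of $\alpha$ on traces.

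We also obtain an answer, for unital $\Z$-stable algebras, to Effros' problem of characterizing AF algebras abstractly.

\begin{cor}\label{AF}
A unital separable $\Z$-stable \CA\ $B$ is AF if and only if it is nuclear, its ideals satisfy the UCT, it has real rank zero and stable rank one, $K_0(B)$ is unperforated and $K_1(B)=0$.
\end{cor}

The main new step is Theorem \ref{Frac}. It rests on the observation that $\Z$ contains a unital extension of $\Oi$ by $\W$; extensions by $\W$ were studied by Lin and Ng \cite{LN}. Section 4 adapts the trace-kernel method of \cite{S1} and \cite{CGSTW} to non-simple codomains, and the method there is theirs. Section 5 replaces building blocks by sums of simple algebras. Limits of such sums were considered, in tracial rank one, by C.~Jiang \cite{CJ}. All the results above use the preprint \cite{OA}, and they do so only through Theorem \ref{TW}.

\section{Preliminaries}

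\begin{NN}
Ideals are closed and two-sided, and tensor products are minimal. We write $\tilde E$ for the minimal unitization of $E$, and put $E_\infty=\ell^\infty(E)/c_0(E)$. We write $x\in_\ep E$ if $\mathrm{dist}(x,E)<\ep$, and $\phi\sim\psi$ for approximate unitary equivalence. If the codomain is separable and stable, the unitaries may be taken either in the multiplier algebra or in the unitization (\cite[\S3]{G2}, \cite[\S4]{GS}).
\end{NN}

\begin{NN}\label{Zfacts}
We have $\Z\cong\Z\ot\Z\cong\Z^{\ot\infty}$. For separable algebras, $\Z$-stability passes to hereditary subalgebras, quotients and inductive limits. If $A$ is separable and $\Z$-stable, the first factor embedding $A\to A\ot\Z$ is approximately unitarily equivalent to an isomorphism \cite{TW}.

Let $D$ be unital and $\Z$-stable. By X.~Jiang \cite{XJ}, a unitary of $D$ with trivial $K_1$-class is connected to $1$, and two full projections in $D\ot\K$ with the same $K_0$-class are equivalent.
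\end{NN}

\begin{NN}\label{Wfacts}
The algebra $\W$ \cite{Ja} is simple, separable, nuclear and $KK$-contractible. It has a unique tracial state $\tau_\W$ and no unbounded densely finite trace. It has continuous scale, so $M(\W)/\W$ is purely infinite and simple (see \cite{LN}, \cite[\S4]{GLNg}).

We write $T(A)$ for the tracial states of $A$. The cone $\tT(A)$ is compact Hausdorff, and homomorphisms induce continuous maps of cones \cite{ERS}. Traces are extended to $A\ot\K$ without normalization. The maps $\tau\mapsto\tau\ot\tau_\W$ and $\tau\mapsto\tau\ot\tau_\Z$ identify $\tT(A)$ with $\tT(A\ot\W)$ and $\tT(A\ot\Z)$. If $A$ is nuclear and $a,b\in(A\ot\W\ot\K)_+$, then $a\precsim b$ if and only if $d_\tau(a)\le d_\tau(b)$ for all lower semicontinuous traces $\tau$ \cite[Theorem 5.1.2]{Ro}.

We call $A$ \emph{residually tracial} if, for every projection $p\in A\ot\K$, every nonzero quotient of $p(A\ot\K)p$ has a tracial state.
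\end{NN}

\begin{NN}\label{Total}
Let $D$ be unital. The total invariant $\KT(D)$ of \cite[\S\S2--3]{CGSTW} consists of the total $K$-theory $\tK(D)$ with its Bockstein operations, the class $[1_D]$, the ordered space $\Aff T(D)$, the group $\Ka(D)=U_\infty(D)/\overline{DU_\infty(D)}$, and natural maps
$$
K_0(D)\to\Aff T(D)\to\Ka(D)\to K_1(D),\qquad \zeta^{(n)}:K_0(D;\mathbb Z/n)\to\Ka(D).
$$
The first map is written $x\mapsto\hat x$, and the second is $\hat a\mapsto[e^{2\pi ia}]$. Morphisms preserve all this structure. We use the following facts from that paper.
\begin{enumerate}
\item[(a)] The sequence $0\to\Aff T(D)/\overline{\widehat{K_0(D)}}\to\Ka(D)\to K_1(D)\to0$ is exact.
\item[(b)] The composition of $\zeta^{(n)}$ with $\Ka(D)\to K_1(D)$ is the Bockstein map, whose range is the $n$-torsion subgroup.
\item[(c)] A morphism which is an isomorphism on $K_*$ and on traces is an isomorphism.
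\item[(d)] An isomorphism of $K_*$ and traces which preserves the unit and the pairing extends to an isomorphism of $\KT$.
\end{enumerate}
A non-unital homomorphism $\phi$ of unital algebras also induces maps on all these groups, with $[u]\mapsto[\phi(u)+1-\phi(1)]$ on $\Ka$. They commute with the natural maps but need not preserve the unit. For the inclusion of a full corner they are bijective.
\end{NN}

\begin{df}\label{DInv}
Let $A$ be unital, and let $V(A)$ be its Murray--von Neumann semigroup. For $x=[p]\in V(A)$ put $F_A(x)=\KT(p(A\ot\K)p)$. If $x\le y$, conjugation by a partial isometry gives a map $F_A(x)\to F_A(y)$. It is independent of the choice, since two choices become unitarily equivalent in $2\times2$ matrices. Define
$$
\Inv(A)=\big(V(A),[1_A],(F_A(x))_{x\in V(A)}\big).
$$
A morphism $\Inv(A)\to\Inv(B)$ is a unit preserving monoid map $\lambda:V(A)\to V(B)$, together with morphisms $\Lambda_x:F_A(x)\to F_B(\lambda(x))$ commuting with the maps just described. Unital homomorphisms induce morphisms, and approximately unitarily equivalent ones induce the same morphism.
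\end{df}

\begin{lem}\label{Ideal}
Let $A$ and $B$ be unital separable \CA s with the ideal property.
\begin{enumerate}
\item If $\Inv(A)\cong\Inv(B)$ and $A$ is residually tracial, then so is $B$.
\item If all ideals of $A$ and $B$ satisfy the UCT, then a unital homomorphism $A\to B$ which induces an isomorphism on $\Inv$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
A projection in the ideal generated by a set of projections is subequivalent to a finite sum of them. So $I\mapsto V(I)$ is a bijection from the ideals of $A$ onto the hereditary submonoids of $V(A)$. The ideal $I\ot\K$ is the closed directed union of the ideals generated by single projections $p\in I\ot\K$, and each of these is Morita equivalent to $p(A\ot\K)p$. Hence $K_*(I)=\varinjlim K_*(p(A\ot\K)p)$. For the same reason, densely finite lower semicontinuous traces on $I$ correspond to compatible families of bounded traces on these corners. Finally, an element of $\tT(A)$ is the same as an ideal together with such a trace on it, extended by $\infty$.

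Thus $\Inv(A)$ naturally determines the ideals, their $K$-groups, and $\tT(A)$ with its values on projections. Now (2) follows from the UCT. For (1), note that residual traciality says the following: if $p\notin I\ot\K$, then some $\tau\in\tT(A)$ vanishes on $V(I)$ and has $\tau(p)=1$.
\end{proof}

\begin{thm}[\cite{OA}]\label{TW}
Let $A$ and $B$ be separable and nuclear, and put $P=A\ot\W\ot\K$ and $Q=B\ot\W\ot\K$. Every isomorphism of topological cones $\tT(Q)\to\tT(P)$ is induced by an isomorphism $P\to Q$. Any two homomorphisms $P\to Q$ inducing it are approximately unitarily equivalent.
\end{thm}

The first assertion is Theorem 1.1 of \cite{OA}, with the refinement stated after it. The second is the norm uniqueness theorem for models in that paper, with $Y$ a point, applied to constant sequences.

\begin{NN}
An $X$-\CA\ is a \CA\ $B$ with an order preserving map $U\mapsto B(U)$ from open subsets of $X$ to ideals. It is \emph{tight} if this map is an order isomorphism. If $A$ is tight, a homomorphism $\phi:A\to B$ is \emph{$X$-full} if $\phi(A(U))$ generates the ideal $B(U)$ for each $U$. It is \emph{strongly $\Oi$-stable} (see \cite{G4}) if, for instance, it factors through an $\Oi$-stable algebra. When $B$ is tight, unital and nuclear, we let $\mathcal C(B)(U)$ be the ideal generated by $\pi_B(B(U))$.
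\end{NN}

\begin{thm}[Kirchberg; Theorems E, F and G of \cite{G4}]\label{TO}
Let $A$ be a separable nuclear tight $X$-\CA, and let $B$ be a $\sigma$-unital $X$-\CA.
\begin{enumerate}
\item Two $X$-full strongly $\Oi$-stable homomorphisms $A\to B$ with the same $KK(X)$-class are asymptotically unitarily equivalent, provided that $B$ is stable or both maps are unital.
\item If $A$ and $B$ are unital and $B$ is tight and $\Oi$-stable, then every unit preserving element of $KK(X;A,B)$ is the class of a unital $X$-full homomorphism.
\item If $A$ and $B$ are both separable, nuclear, stable, $\Oi$-stable and tight, then every invertible element of $KK(X;A,B)$ is the class of an equivariant isomorphism.
\end{enumerate}
\end{thm}

\section{Approximate unitary equivalence to an isomorphism}

\begin{df}
An inclusion $E\subset F$ of separable \CA s has \emph{property (R)} if there is a unitary $u\in\tilde F_\infty\cap E'$ with $uFu^*\subset E_\infty$.
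\end{df}

If property (R) holds, the inclusion is approximately unitarily equivalent to an isomorphism \cite[Proposition 2.3.5]{R1}. Conversely, suppose that $u_n\in U(\tilde F)$ and that $\mathrm{Ad}\,u_n|_E$ converges pointwise to an isomorphism $E\to F$. Then the unitaries $u_{m(n)}^*u_n$ give property (R), provided $m(n)$ increases fast enough.

\begin{lem}\label{Path}
Suppose that $E\subset F$ has property (R), and put $R=\tilde F_\infty\cap E'$. Then there are a unitary $v\in R$ with $vFv^*\subset E_\infty$ and a continuous path of unitaries in $R\ot\Z$ from $1$ to $v\ot1$.
\end{lem}

\begin{proof}
Let $u=(u_n)$ be as in the definition, with each $u_n$ unitary. Choose $k_n\ge n$ such that $u_{k_n}u_nu_{k_n}^*\in_{1/n}\tilde E$, and put $s=(u_{k_n})\in R$. The unitary $r=sus^*$ lies in $\tilde E_\infty$, so $v=r^*u$ satisfies $vFv^*\subset E_\infty$. Since $v=su^*s^*u$ is a commutator of unitaries of $R$, the path exists by \ref{Zfacts}.
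\end{proof}

\begin{lem}\label{N}
There is a unital separable nuclear \CA\ $N$ with $\W\subset N\subset M(\W)$ and $N/\W\cong\Oi$, and a unital embedding $N\subset\Z$ such that $\tau_\Z|_\W=\tau_\W$. The maps $N\to\Oi$ and $N\to\Z$ are $KK$-equivalences.
\end{lem}

\begin{proof}
The purely infinite simple algebra $M(\W)/\W$ contains a unital copy of $\Oi$. Let $N$ be its preimage in $M(\W)$. Then $N$ is separable and nuclear. Since $\W$ is $KK$-contractible, $N\to\Oi$ is a $KK$-equivalence. So $N$ satisfies the UCT, $K_0(N)=\mathbb Z[1]$ and $K_1(N)=0$. The trace $\tau_\W$ extends to a tracial state of $N$, which is faithful because $\W$ is an essential ideal.

By \cite[Corollary C]{CGSTW}, a morphism from the Elliott invariant of a unital separable nuclear UCT algebra to that of $\Z$ is induced by a unital embedding, provided it takes $\tau_\Z$ to a faithful trace. This gives $N\subset\Z$. The embedding is a $KK$-equivalence by the UCT.
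\end{proof}

\begin{thm}\label{Frac}
Let $A\subset B$ be a unital inclusion of separable nuclear \CA s. Suppose that both
$$
A\ot\Oi\ot\K\subset B\ot\Oi\ot\K\quad\text{and}\quad A\ot\W\ot\K\subset B\ot\W\ot\K
$$
have property (R). Then $A\ot\Z\subset B\ot\Z$ has property (R).
\end{thm}

\begin{proof}
Fix $\ep>0$ and finite sets $\mathcal F\subset A$ and $\mathcal G\subset B$. We identify $B$ with $B\ot1$ in tensor products. Let $(e_k)$ be an approximate unit of $\W$ which is quasicentral for $N$. We move $\mathcal G$ into $A\ot N$ first modulo $B\ot\W$, and then inside that ideal.

\emph{Step 1.} Apply Lemma \ref{Path} to the first inclusion. The algebra $R$ commutes with $1\ot1\ot e_{11}$, so we may cut the path by this projection. Lift the result to a sequence of unitary paths starting at $1$, take a late coordinate, and use $\Oi\ot\Z\cong\Oi$. We obtain a continuous path $(w_t)_{t\in[0,1]}$ of unitaries in $B\ot\Oi$ with $w_0=1$ and
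$$
\max_t\|[w_t,a]\|<\ep\quad(a\in\mathcal F),\qquad w_1bw_1^*\in_\ep A\ot\Oi\quad(b\in\mathcal G).
$$
Lift it to a unitary $\tilde w\in C([0,1],B\ot N)$ with $\tilde w_0=1$. By quasicentrality there is a unital homomorphism
$$
\chi:C[0,1]\ot B\ot N\to(B\ot N)_\infty,\qquad\chi(f\ot x)=\big((1\ot f(1-e_k))x\big)_k .
$$
It vanishes on $C_0(0,1]\ot B\ot\W$. For $a\in\mathcal F$, the commutator $[\tilde w,a]$ lies in $C_0(0,1]\ot B\ot N$ and has norm less than $\ep$ modulo that ideal. Hence $\|[\chi(\tilde w),a]\|<\ep$. The image of $\chi(\tilde w)$ in $(B\ot\Oi)_\infty$ is the constant $w_1$. A late coordinate therefore gives a unitary $u\in B\ot N$, and elements $a_b\in A\ot N$ and $y_b\in B\ot\W$, such that
\begin{equation}\label{step1}
\|[u,a]\|<\ep\quad(a\in\mathcal F),\qquad\|ubu^*-a_b-y_b\|<\ep\quad(b\in\mathcal G).
\end{equation}

\emph{Step 2.} Apply Lemma \ref{Path} to the second inclusion. It gives $R$, $v$, and a unitary $w\in R\ot\Z\ot C[0,1]$ with $w(0)=1$ and $w(1)=v\ot1$. Identify $B\ot\W$ with the corner $B\ot\W\ot e_{11}$. Since $R$ commutes with $A\ot\W$, there is a homomorphism
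$$
\mu:R\ot\Z\ot(A\ot\W)\to(B\ot\W\ot\Z)_\infty,\qquad\mu(r\ot z\ot x)=rx\ot z .
$$
For $a\in A\ot N$ and $x\in A\ot\W$ we have $r(xa)=(rx)a$ and $r(ax)=axr=a(rx)$. So $\mu$ is a map of $A\ot N$-bimodules.

Let $V_k\in R\ot\Z\ot(A\ot N)$ be the image of $w$ under the functional calculus $f\mapsto1_A\ot f(e_k)$. It is a unitary, and $V_k-1\in R\ot\Z\ot(A\ot\W)$. Approximating $w$ by sums of elementary tensors, we see that
$$
\|[V_k,a]\|\to0\quad(a\in A\ot N),\qquad V_kx\to v\ot1\ot x\quad(x\in A\ot\W).
$$
Put $U_k=1+\mu(V_k-1)$, a unitary in $(B\ot N\ot\Z)_\infty$. For $a\in A\ot N$ we have $[U_k,a]=\mu([V_k,a])\to0$. For $x\in A\ot\W$ we have $U_kx=\mu(V_kx)\to vx$. As $A\ot\W$ contains an approximate unit of $B\ot\W$, it follows that $U_ky\to vy$ for all $y\in B\ot\W$. Therefore
$$
U_kyU_k^*\to vyv^*\in(A\ot\W)_\infty\qquad(y\in B\ot\W).
$$
Take $k$ large, and then take a late coordinate of $U_k$. This gives a unitary $u'\in B\ot N\ot\Z$ which commutes to within $\ep$ with $\mathcal F$ and with all the $a_b$, and which satisfies $u'y_bu'^*\in_\ep A\ot\W$. By (\ref{step1}), the unitary $U=u'u$ satisfies
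\begin{equation}\label{step2}
\|[U,a]\|<2\ep\quad(a\in\mathcal F),\qquad UbU^*\in_{3\ep}A\ot N\ot\Z\quad(b\in\mathcal G).
\end{equation}

\emph{Step 3.} Using $N\ot\Z\subset\Z\ot\Z\cong\Z$, we obtain (\ref{step2}) with $\Z$ in place of $N\ot\Z$. Now write $\Z=\Z^{\ot\infty}$, and place $U$ in the tensor product of $B$ and the $(m+1)$-st copy of $\Z$. For contractions $z\in\Z^{\ot m}$, the same estimates hold for $a\ot z$ and $b\ot z$. Such elements span dense subspaces of $A\ot\Z$ and $B\ot\Z$, so property (R) follows.
\end{proof}

The next lemma shows that the class $[\bar\alpha\circ\pi_A]$ in Theorem \ref{MT4} is defined.

\begin{lem}\label{Corona}
Let $A$ and $B$ be unital separable nuclear tight $X$-\CA s, and let $\alpha:A\ot\W\to B\ot\W$ be an isomorphism with $\alpha(A(U)\ot\W)=B(U)\ot\W$ for all $U$. Then $\bar\alpha\circ\pi_A$ is $X$-full.
\end{lem}

\begin{proof}
By symmetry it suffices to show that $\bar\alpha\pi_A(a)\in\mathcal C(B)(U)$ when $a=(a_0-\ep)_+$ and $a_0\in A(U)_+$. Choose $g_0\in\W_+$ with $g=(g_0-\ep)_+\neq0$, and let $b_0$ be strictly positive in $B(U)$. In the Cuntz semigroup $[a\ot g]\ll[a_0\ot g_0]$, and $\alpha(a_0\ot g_0)$ lies in the ideal generated by $b_0\ot g$. Hence $[\alpha(a\ot g)]\le m[b\ot g]$ for some $m$ and some $b=(b_0-\delta)_+$ with $\delta>0$. All traces on $A\ot\W$ and $B\ot\W$ are product traces, so \ref{Wfacts} gives
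$$
[\alpha(a\ot h)]\le m[b\ot h]\qquad\text{for every }h\in\W_+ .
$$
Take an approximate unit of $\W$ with $e_0=0$ and $e_{k+1}e_k=e_k$, and put $h_k=e_k-e_{k-1}$. Then $h_kh_l=0$ when $|k-l|\ge2$. There are columns $x_k\in M_{m,1}(B\ot\W)$ such that
$$
x_k^*x_k=(\alpha(a\ot h_k)-2^{-k})_+,\qquad x_kx_k^*\in M_m\big(\overline{(b\ot h_k)(B\ot\W)(b\ot h_k)}\big).
$$
For distinct $k,l$ of the same parity, $x_k^*x_l=0$ and $x_kx_l^*=0$. Also $(1\ot e_j)x_k=0$ and $x_k\alpha(1\ot e_j)=0$ for $k\ge j+2$. So the sums $x=\sum x_{2k}$ and $x'=\sum x_{2k-1}$ converge strictly.

Choose $c\in B(U)_+$ with $cb=b$. Then $(c\ot1)x=x$ and $(c\ot1)x'=x'$. The image of $x^*x+x'^*x'$ in $\mathcal C(B)$ is $\bar\alpha\pi_A(a)$, which therefore lies in the ideal generated by $\pi_B(c)$.
\end{proof}

\section{Homomorphisms from simple \CA s}

In this section $S$ is a unital simple separable nuclear \CA\ with a tracial state, satisfying the UCT. The algebra $D$ is unital, separable, nuclear, $\Z$-stable and residually tracial.

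\begin{NN}\label{Comp}
If $a,b\in M_k(D)_+$ and $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(D)$, then $a\precsim b$. Indeed, $b$ is full, since otherwise some tracial state would vanish on it. So every nonzero trace with $d_\tau(b)<\infty$ is a multiple of a tracial state. The Cuntz semigroup of $D$ is almost unperforated \cite{R2} and its functionals come from traces, so \cite[Proposition 6.2]{ERS} applies.
\end{NN}

\begin{NN}\label{TK}
Let $J=\{(x_n)\in D_\infty:\sup_{\tau\in T(D)}\tau(x_n^*x_n)\to0\}$ and $D^\infty=D_\infty/J$. Denote by $i:J\to D_\infty$, $q:D_\infty\to D^\infty$ and $j:D\to D_\infty$ the natural maps. The following results of \cite[Theorem A and \S2]{CETW} do not require $D$ to be simple, and they apply to each $M_k(D)$.
\begin{itemize}
\item For $C$ unital, separable and nuclear, each continuous affine map $T(D^\infty)\to T(C)$ is induced by a unital homomorphism $C\to D^\infty$, unique up to unitary equivalence.
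\item Every unitary in $D^\infty$ is an exponential.
\item The limit traces have dense convex hull in $T(D^\infty)$.
\end{itemize}
Taking $C=\mathbb C^2$, we get $K_0(D^\infty)\cong\Aff T(D^\infty)$. Also $K_1(D^\infty)=0$, and so $K_*(D^\infty;\mathbb Z/n)=0$. Thus $i_*$ is injective on $K_0$ and on $K_*(\,\cdot\,;\mathbb Z/n)$. Its kernel on $K_1$ is the range of the exponential map $\partial:\Aff T(D^\infty)\to K_1(J)$.
\end{NN}

\begin{lem}\label{Omega}
There is a homomorphism $\omega:\Ka(D_\infty)\to K_1(J)$ such that
$$
i_*\omega[u]=[u],\qquad\omega[e^{2\pi ia}]=\partial\big(\widehat{q(a)}\big)\ \ (a=a^*),\qquad\omega[u]=[u]\ \text{ if }q(u)=1 .
$$
It commutes with the maps induced by reindexing sequences, and $\omega\circ j_*$ is injective on $\Ka(D)$.
\end{lem}

\begin{proof}
For $u\in U_\infty(D_\infty)$, choose a piecewise smooth path from $1$ to $q(u)$ whose de la Harpe--Skandalis determinant in $\Aff T(D^\infty)$ is zero. Such a path exists and is unique up to homotopy, because $K_1(D^\infty)=0$ and the determinant is an isomorphism on $\pi_1(U_\infty(D^\infty))=K_0(D^\infty)$. Lift it to a path $\xi$ starting at $1$, and put $\omega(u)=[u\xi(1)^*]\in K_1(J)$.

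This is well defined by homotopy lifting, and it commutes with reindexing. It is a homomorphism because the determinant is additive. The first and third formulas are immediate. For the second, follow $t\mapsto e^{2\pi itq(a)}$ by a loop representing $-\widehat{q(a)}\in K_0(D^\infty)$.

We claim that $\ker\partial$, which is the image of $K_0(D_\infty)$, is closed. Let $\hat a$ be in its closure, where $a=(a_n)$ is self-adjoint. After adding an integer we may assume that $1\le a_n\le k-1$. For each $m$ there are projections $p=(p_n)$ and $p'=(p_n')$ over $D_\infty$ such that
$$
\sup_{\tau\in T(D)}|\tau(p_n)-\tau(p_n')-\tau(a_n)|<1/m\qquad\text{for all large }n.
$$
Applying \ref{Comp} twice, we find that $[p_n]-[p_n']$ is the class of a projection in $M_k(D)$. A diagonal choice gives a projection in $M_k(D_\infty)$ which agrees with $a$ on all limit traces, and hence on $T(D^\infty)$. This proves the claim.

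If $u_m\to u$ in $U_k(D_\infty)$ and $\omega(u_m)=0$, then $\omega(u)=\partial(f_m)$ for a sequence $f_m\to0$. So $\omega(u)=0$ by the claim. Thus $\ker\omega$ is closed, and $\omega$ descends to $\Ka(D_\infty)$.

Finally, suppose that $\omega j_*[u]=0$. Then $[u]=0$ in $K_1(D_\infty)$, and hence in $K_1(D)$. So $[u]=[e^{2\pi ia}]$ in $\Ka(D)$ for some self-adjoint $a\in D$, and $\widehat{qj(a)}$ comes from $K_0(D_\infty)$. Looking at coordinates, we see that $\hat a\in\overline{\widehat{K_0(D)}}$. So $[u]=0$ by \ref{Total}(a).
\end{proof}

For non-separable $E$, the group $KK(S,E)$ is the direct limit over separable subalgebras. The UCT then holds, and $KK(S,E)$ maps onto the group of Bockstein preserving maps $\tK(S)\to\tK(E)$ (\cite{DL}, \cite{CGSTW}). A \emph{lift} of a unital homomorphism $\theta:S\to D^\infty$ will mean a homomorphism $\phi:S\to M_2(D_\infty)$ with $q\phi=\theta\oplus0$. Two lifts of $\theta$ define a class $[\phi,\psi]\in KK(S,J)$, and $i_*[\phi,\psi]=[\phi]-[\psi]$.

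\begin{lem}\label{Lift}
Let $\theta:S\to D^\infty$ be a unital homomorphism.
\begin{enumerate}
\item For each lift $\psi$ and each $\lambda\in KK(S,J)$, there is a lift $\phi$ with $[\phi,\psi]=\lambda$.
\item Each $\kappa\in KK(S,D_\infty)$ with $q_*\kappa=[\theta]$ is the class of a lift.
\item If $[\phi,\psi]$ induces the zero map on $\tK(S)$, then $\phi\sim\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a=(a_n)\in M_2(J)$ be a positive contraction, and let $0<\ep<1$. For large $n$, \ref{Comp} gives $(a_n-\ep/2)_+\precsim(\ep/2-a_n)_+$. Hence there is $y\in M_2(J)$ with $y^*y=(a-\ep)_+$ and $y^2=0$. Also, each separable subalgebra of $M_2(D_\infty)$ commutes with a unital copy of $\Z$.

By adjoining such elements countably many times, we can enlarge any separable subset of $M_2(D_\infty)$ to a separable $\Z$-stable subalgebra $E\supset M_2(\mathbb C)$ for which $I=E\cap M_2(J)$ is stable (\cite{TW}, \cite{HR}). Choose $E$ so that $E/I$ contains the range of $\theta\oplus0$, and so that the given maps, classes and relations are defined over $E$, $I$ and $E/I$.

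Since $S$ is simple, the unital extension of $\theta\oplus0$ to $S\oplus\mathbb C$ is full in $E/I$, and hence in $M(I)/I$. The algebra $I$ is $\Z$-stable, so it has the corona factorization property \cite{OPR}. By the Elliott--Kucerovsky theorem (\cite{EK}, \cite{KN}, \cite{G1}), the extension of $S$ by $I$ defined by $\theta\oplus0$ is absorbing. So is the map $S\to M(I)$ given by any lift. The splittings of this extension are exactly the lifts with range in $E$.

We now use the two $KK$-theorems of \cite[\S5]{CGSTW}, for $I$ separable and stable. First, if $\psi:S\to M(I)$ is absorbing, then each element of $KK(S,I)$ is the class of a Cuntz pair $(\phi,\psi)$. This gives (1). Second, if a Cuntz pair of absorbing maps has trivial class in $KL(S,I)$, then $\phi\ot1_\Z$ and $\psi\ot1_\Z$ are approximately unitarily equivalent by unitaries in the unitization of $I\ot\Z$. In (3), the $KL$-class is trivial by \cite{DL}. Since $E$ is $\Z$-stable, (3) follows.

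In (2), the class of the extension is the image of $[\theta]=q_*\kappa$ under the boundary map, which is zero. Being absorbing, the extension splits, and we get a lift $\psi$. Then $\kappa-[\psi]$ comes from $KK(S,J)$, and (1) applies.
\end{proof}

\begin{thm}\label{Simple}
Each morphism $\KT(S)\to\KT(D)$ is induced by a unital homomorphism $S\to D$, which is unique up to approximate unitary equivalence.
\end{thm}

\begin{proof}
By the \emph{data} of a lift $\phi$ we mean the maps $\tK(\phi)$, $\Aff T(q\phi)$ and $\omega\circ\Ka(\phi)$.

We first show that two lifts $\phi,\psi$ with the same data satisfy $\phi\sim\psi$. By \ref{TK}, after a unitary conjugation we may assume that $q\phi=q\psi$. On $K_0$ and on $K_*(\,\cdot\,;\mathbb Z/n)$ the class $[\phi,\psi]$ induces zero, because $i_*$ is injective there. On $K_1$ it induces $[u]\mapsto\omega(\phi_*[u]-\psi_*[u])=0$. So Lemma \ref{Lift}(3) applies.

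Now suppose that $f,g:S\to D$ are unital and induce the same morphism. Then $jf\oplus0\sim jg\oplus0$. The implementing unitaries almost commute with $1\oplus0$, so cutting down and passing to coordinates gives $f\sim g$.

For existence, let $\underline\alpha$, $\beta$ and $\gamma$ be the components of the given morphism on $\tK$, $\Ka$ and $\Aff T$. Choose a unital $\theta:S\to D^\infty$ inducing $(qj)_*\gamma$, and $\kappa\in KK(S,D_\infty)$ inducing $j_*\underline\alpha$. The classes $q_*\kappa$ and $[\theta]$ agree on $K_*$, and $K_*(D^\infty)$ is divisible. So they are equal by the UCT. Let $\psi$ be a lift with class $\kappa$, and put
$$
r=\omega\circ(j_*\beta-\psi_*):\Ka(S)\to K_1(J).
$$
By Lemma \ref{Omega}, $r$ vanishes on exponentials, so it factors through $K_1(S)$. It vanishes on the range of each $\zeta^{(n)}$, since $\tK(\psi)=j_*\underline\alpha$. By \ref{Total}(b), it therefore vanishes on the torsion subgroup of $K_1(S)$. Moreover $i_*r=0$, so $r$ takes values in the divisible group $\mathrm{im}\,\partial$.

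These two properties say that the map $\tK(S)\to\tK(J)$ which is $r$ on $K_1$, and zero on all other components, commutes with the Bockstein operations. Let $\lambda\in KK(S,J)$ induce it, and let $\phi$ be a lift with $[\phi,\psi]=\lambda$. The data of $\phi$ are
$$
j_*\underline\alpha,\qquad(qj)_*\gamma,\qquad\omega j_*\beta .
$$
They are unchanged when $\phi$ is reindexed along any map $\mathbb N\to\mathbb N$ tending to infinity. So all these reindexed maps are approximately unitarily equivalent to $\phi$. By \cite[Theorem 4.3]{G2}, it follows that $\phi$ is unitarily equivalent to $jf$ for a homomorphism $f:S\to M_2(D)$.

The maps $\tK(j)$, $\Aff T(qj)$ and $\omega j_*$ are injective, so $f$ induces $(\underline\alpha,\beta,\gamma)$. The projection $f(1)$ has class $[1_D]$, and it is full by \ref{Comp}. By \ref{Zfacts} we may conjugate $f$ to a unital homomorphism into $D$.
\end{proof}

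\section{Approximate factorizations}

Denote by $\mathcal S$ the class of finite direct sums of unital simple separable nuclear $\Z$-stable \CA s which satisfy the UCT and have a tracial state. These algebras have cancellation of projections. In each summand, a $K_0$-class which is strictly positive on traces is the class of a projection \cite{R2}. Inductive limits are taken with unital connecting maps.

\begin{lem}\label{Exist}
Let $C=\lim(S_n,h_n)$ with $S_n\in\mathcal S$, and let $B$ be unital, separable, nuclear, $\Z$-stable and residually tracial. Then each morphism $(\lambda,\Lambda):\Inv(C)\to\Inv(B)$ is induced by a unital homomorphism.
\end{lem}

\begin{proof}
First let $C=\bigoplus_lC_l\in\mathcal S$, where $C_l$ is simple with unit $1_l$. Since $\sum_l\lambda[1_l]=[1_B]$, there are orthogonal projections $q_l\in B$ with sum $1$ and $[q_l]=\lambda[1_l]$. When $q_l\ne0$, Theorem \ref{Simple} gives a unital map $f_l:C_l\to q_lBq_l$ inducing $\Lambda_{[1_l]}$. Put $f=\bigoplus f_l$.

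Let $0\ne x\in V(C_l)$, and choose $k$ with $x\le k[1_l]$ and $[1_l]\le kx$. If $q_l=0$, then $\lambda(x)=0=f_*(x)$. Otherwise, $\lambda(x)$ and $f_*(x)$ are represented by full projections in $M_k(q_lBq_l)$. By the compatibility of the maps $\Lambda$, these have the same class in $K_0(q_lBq_l)$. So $\lambda(x)=f_*(x)$ by \ref{Zfacts}. The maps $F_C(x)\to F_C(k[1_l])\leftarrow F_C([1_l])$ are bijective, as are the corresponding maps for $B$. Hence $f$ induces $\Lambda_x$. A general $F_C(x)$ is the direct sum of its components in the $C_l$, so $f$ induces the whole morphism.

Any other such homomorphism can be conjugated so that it sends each $1_l$ to $q_l$. It is then approximately unitarily equivalent to $f$, by Theorem \ref{Simple}.

In general, we therefore get maps $f_n:S_n\to B$ inducing the restricted morphisms, with $f_{n+1}h_n\sim f_n$. Elliott's one-sided intertwining gives $f:C\to B$ with $fh_{n,\infty}\sim f_n$. The functors $V$, $\tK$ and $\Aff T$ are continuous, so $f$ induces the given maps on them. By \ref{Total}(a), the group $\Ka$ of a corner of $C\ot\K$ is generated by exponentials and by classes from the finite stages. So $f$ induces the given maps on $\Ka$ as well.
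\end{proof}

\begin{lem}\label{Model}
Let $D$ be unital, separable, nuclear, $\Z$-stable and residually tracial. There are a simple $S\in\mathcal S$ and a unital homomorphism $g:S\to D$ with the following properties.
\begin{enumerate}
\item $\KT(g)$ is an isomorphism.
\item Each full projection in $D\ot\K$ is equivalent to the image of a projection in $S\ot\K$.
\item Let $C\in\mathcal S$, and let $f:C\to D$ be a unital homomorphism which sends each minimal central projection to zero or to a full projection. Then $f\sim gh$ for a unital homomorphism $h:C\to S$.
\end{enumerate}
\end{lem}

\begin{proof}
By Elliott's range theorem (\cite{El}; see \cite[\S2]{CGSTW}), there is a simple $S\in\mathcal S$ with the same $K$-groups, unit class, tracial simplex and pairing as $D$. Then \ref{Total}(d) and Theorem \ref{Simple} give $g$ satisfying (1). The class of a full projection is strictly positive on traces, so it comes from a projection over $S$. This gives (2), by \ref{Zfacts}.

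For (3), discard the summands of $C$ on which $f$ vanishes, and let $C_l$ be the others. By (2) and cancellation in $S$, there are orthogonal projections $p_l\in S$ with sum $1$ such that $g(p_l)$ is equivalent to $f(1_l)$. After a unitary conjugation, $g(p_l)=f(1_l)$. The corners involved are full, so $g:p_lSp_l\to g(p_l)Dg(p_l)$ is an isomorphism on $\KT$. Theorem \ref{Simple} gives unital maps $h_l:C_l\to p_lSp_l$ with $\KT(gh_l)=\KT(f|_{C_l})$, and then $gh_l\sim f|_{C_l}$. Take $h=\bigoplus h_l$.
\end{proof}

\begin{thm}\label{Flat}
Let $A\in\mathcal H$ be $\Z$-stable. Then $A$ is residually tracial. There are an inductive limit $C$ of algebras in $\mathcal S$ and a unital homomorphism $g:C\to A$ such that $\Inv(g)$ is an isomorphism.
\end{thm}

\begin{proof}
Write $A=\lim(A_n,\phi_n)$ as in the definition of $\mathcal H$. After tensoring with $\Z$, we may assume that each $A_n$ is $\Z$-stable. Each $A_n$ is residually tracial, because a simple quotient of a corner is Morita equivalent to a simple quotient of $A_n$. A nonzero quotient of a corner of $A\ot\K$ is a unital inductive limit of such quotients at the finite stages. So $A$ is residually tracial too.

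Let $\mathcal E$ be a finite set of nonzero central projections of $A_n$ with sum $1$. Say that $\mathcal E$ \emph{controls} a projection $p\in A_n\ot\K$ if, for each $e\in\mathcal E$, the projection $ep$ is zero or full in $eA_n\ot\K$. Since $\mathrm{Prim}(A_n)$ is Hausdorff, the norm function of $p$ is continuous on it, and so the support of $p$ is clopen. By the Dauns--Hofmann theorem, any finite set of projections is controlled by some $\mathcal E$.

Enumerate each of the countable sets $V(A_n)$. Choose $\mathcal E_n$ inductively so that it controls the images of the members of $\mathcal E_{n-1}$, and the images of the first $n$ classes in each of $V(A_1),\dots,V(A_n)$. If $\mathcal E_n$ controls $p$, then $\mathcal E_{n+1}$ controls $\phi_n(p)$. So every projection is controlled from some stage on.

Apply Lemma \ref{Model} to $eA_n$ for each $e\in\mathcal E_n$, and take the direct sum. This gives $S_n\in\mathcal S$ and $g_n:S_n\to A_n$. The map $V(g_n)$ is injective, by cancellation in $S_n$, and its range contains all controlled classes. For each $x\in V(S_n)$, the map $F_{S_n}(x)\to F_{A_n}(g_{n*}x)$ is an isomorphism, since on each summand both corners are zero or both are full.

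By Lemma \ref{Model}(3), there are unital maps $h_n:S_n\to S_{n+1}$ with $g_{n+1}h_n\sim\phi_ng_n$. Put $C=\lim(S_n,h_n)$. One-sided intertwining gives $g:C\to A$ with $gh_{n,\infty}\sim\phi_{n,\infty}g_n$. Passing to the limit, $g$ is an isomorphism on $V$, and on the $K$-groups and traces of every corner. Now apply \ref{Total}(c).
\end{proof}

\section{The main results}

\begin{thm}\label{Rigid}
If $\phi:A\to B$ is an equivalence of unital separable nuclear \CA s, then $\phi\ot\id_\Z$ is approximately unitarily equivalent to an isomorphism.
\end{thm}

\begin{proof}
The idempotents of $\tT(B)$ are the traces which are $0$ on an ideal and $\infty$ off it. Hence $I\mapsto\phi^{-1}(I)$ is a bijection of ideal lattices. It preserves intersections, so it is an order isomorphism, and its inverse is $I\mapsto\overline{B\phi(I)B}$. Thus $\phi$ is injective, both algebras are tight over $X=\mathrm{Prim}(A)$, and $\phi$ is $X$-full. Regard $\phi$ as an inclusion.

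The map $\phi\ot\id_{\W\ot\K}$ induces a continuous bijection of compact Hausdorff cones, and hence an isomorphism of topological cones. By Theorem \ref{TW}, it is approximately unitarily equivalent to an isomorphism.

The map $\phi\ot\id_{\Oi\ot\K}$ is a $KK$-equivalence on every ideal. Such a map is invertible in $E(X)$-theory \cite[Theorem 3.10]{DM}. This theory agrees with $KK(X)$-theory on separable nuclear tight algebras \cite[Theorem 6.2]{G3}. By Theorem \ref{TO}(3) and (1), this map too is approximately unitarily equivalent to an isomorphism.

Both inclusions therefore have property (R), and Theorem \ref{Frac} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT3}]
By \ref{Zfacts}, there are isomorphisms $\sigma_A:A\to A\ot\Z$ and $\sigma_B:B\to B\ot\Z$ which are approximately unitarily equivalent to the first factor embeddings. Then $\phi\sim\sigma_B^{-1}(\phi\ot\id_\Z)\sigma_A$, and Theorem \ref{Rigid} applies.
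\end{proof}

\begin{proof}[Proof of Theorem \ref{MT1}]
Take $g:C\to A$ from Theorem \ref{Flat}. The algebra $C$ is $\Z$-stable. Its ideals are inductive limits of algebras in $\mathcal S$, so they are generated by projections and satisfy the UCT. By Lemma \ref{Ideal}(2) and Theorem \ref{MT3}, there is an isomorphism $g':C\to A$ with $\Inv(g')=\Inv(g)$. This proves the last assertion.

Let $\Gamma:\Inv(A)\to\Inv(B)$ be an isomorphism. By Lemma \ref{Ideal}(1), $B$ is residually tracial. Lemma \ref{Exist} gives $f:C\to B$ inducing $\Gamma\circ\Inv(g)$. As before, there is an isomorphism $f':C\to B$ with $\Inv(f')=\Inv(f)$. Then $f'g'^{-1}$ is an isomorphism inducing $\Gamma$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT2}]
Both algebras have finite decomposition rank \cite{W}, so they have no purely infinite simple subquotients. By the ideal property, their primitive ideal spaces have bases of compact open sets. Robert and Tikuisis \cite{RT} showed that a separable \CA\ of finite nuclear dimension with these two properties and no elementary subquotients is $\Z$-stable. The ideals of $A$ and $B$ are limits of type I algebras, so they satisfy the UCT. Now apply Theorem \ref{MT1}.
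\end{proof}

\begin{proof}[Proof of Theorem \ref{MT4}]
An isomorphism $\phi:A\to B$ gives $\alpha=\phi\ot\id_\W$ and $\kappa=[\phi]$.

Conversely, let $\alpha$ and $\kappa$ be given. We construct an equivalence $A\to B\ot\Z$. By Theorem \ref{TO}(2), the image of $\kappa$ in $KK(X;A,B\ot\Oi)$ is the class of a unital $X$-full homomorphism $\beta$. The inclusion $B\ot N\subset M(B\ot\W)$ induces an embedding $\pi:B\ot\Oi\to\mathcal C(B)$ which extends $\pi_B$. The preimage of its range is $B\ot N$.

The map $\pi\beta$ is $X$-full and strongly $\Oi$-stable. So is $\bar\alpha\pi_A$, by Lemma \ref{Corona} and because $\pi_A$ extends to $A\ot\Oi$. By hypothesis, the two maps have the same $KK(X)$-class. So they are asymptotically unitarily equivalent, by Theorem \ref{TO}(1). For unital maps from a separable algebra into the corona of a $\sigma$-unital algebra, this implies unitary equivalence \cite[Lemma 4.3]{GLNg}. Let $u\in\mathcal C(B)$ be a unitary with $\mathrm{Ad}\,u\circ\bar\alpha\pi_A=\pi\beta$, and lift $u\oplus u^*$ to a unitary $U\in M_2(M(B\ot\W))$. Extending $\alpha$ to multipliers, define
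$$
f:A\to M_2(B\ot N)\subset M_2(B\ot\Z),\qquad f(a)=U(\alpha(a\ot1)\oplus0)U^* .
$$
The composition of $f$ with the quotient map to $M_2(B\ot\Oi)$ is $\beta\oplus0$.

Let $\lambda:\tT(B)\to\tT(A)$ be the bijection given by $\lambda(\tau)\ot\tau_\W=(\tau\ot\tau_\W)\circ\alpha$. The trace $\tau\ot\tau_\W$ has a canonical extension to a trace on $M(B\ot\W)$, namely
$$
\bar\tau(y)=\sup_k(\tau\ot\tau_\W)(y^{1/2}d_ky^{1/2}).
$$
Here $(d_k)$ is any increasing approximate unit of $B\ot\W$. Let $(e_k)$ be one for $\W$, so that $\tau_\Z(1-e_k)\to0$. Taking $d_k=1\ot e_k$ and using lower semicontinuity, we see that $\bar\tau$ agrees on $B\ot N$ with $\tau\circ(\id\ot\tau_\Z)=\tau\ot\tau_\Z$. Taking $d_k=\alpha(1\ot e_k)$, we get
$$
(\tau\ot\tau_\Z)(f(a))=\bar\tau(\alpha(a\ot1))=\sup_k(\tau\ot\tau_\W)(\alpha(a\ot e_k))=\lambda(\tau)(a)\qquad(a\in A_+).
$$
So $f$ induces the bijection $\lambda$.

Apply this to the $\{0,\infty\}$-valued traces, and recall that $\tau_\Z$ is faithful. For each open $V\subset X$, we find that $f(A(V))$ lies in $M_2(B(V)\ot N)$ and generates the ideal $M_2(B(V)\ot\Z)$. The restriction $\beta:A(V)\to B(V)\ot\Oi$ is a $KK$-equivalence, since $\kappa$ is invertible. By Lemma \ref{N}, so is $f:A(V)\to M_2(B(V)\ot\Z)$.

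In the same way, $f(1)$ is full and has $K_0$-class $[1]$. By \ref{Zfacts}, $f$ is conjugate to a unital homomorphism $A\to B\ot\Z$, which is an equivalence. Theorem \ref{MT3} gives $A\cong B\ot\Z\cong B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{AF}]
The conditions are clearly necessary. If they hold, then $K_0(B)$ is a dimension group with positive cone $V(B)$. By \cite{EHS} and cancellation, there are a unital AF algebra $A$ and a unital homomorphism $\phi:A\to B$ which is an isomorphism on $V$. It is then an isomorphism on $K_0$ of every corner.

Projections lift from quotients of $B$, so $K_1(I)\to K_1(B)=0$ is injective for each ideal $I$. Hence all corners have trivial $K_1$. The tracial states of a unital nuclear algebra of real rank zero correspond to the states of its $K_0$-group (see \cite{R1}). So $\Inv(\phi)$ is an isomorphism, by \ref{Total}(c). By Lemma \ref{Ideal} and Theorem \ref{Rigid}, $A\ot\Z\cong B$.

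Since $B$ has real rank zero and $\Z$ does not, $A$ has no elementary subquotients. Thus $A$ is $\Z$-stable by \cite{RT}, and $B\cong A$.
\end{proof}

\begin{NN}\label{Rem}
Suppose that $A\in\mathcal S$ is simple. Then $V(A)=K_0(A)_+$, and for $x\neq0$ the invariant $F_A(x)$ is just $\KT(A)$ with $x$ as the unit. So by \ref{Total}(d), an isomorphism between the Elliott invariants of two such algebras extends to $\Inv$. Applied to the $\Z$-stabilizations of simple limits of generalized dimension drop algebras, Theorem \ref{MT1} thus gives the classification in \cite{L}.

By Theorem \ref{Flat}, every $\Z$-stable algebra in $\mathcal H$ has the same $\Inv$ as a $\Z$-stable algebra in $\mathcal H$ with the ideal property and with ideals satisfying the UCT. For example, $C[0,1]\ot\Z$ has the same $\Inv$ as a simple algebra. So Theorem \ref{MT1} fails as soon as a single $\Z$-stable member of $\mathcal H$ without the ideal property is admitted. For those algebras one has Theorems \ref{MT3} and \ref{MT4} instead.
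\end{NN}

\end{document}
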